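\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,array,longtable}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{exam}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\newtheorem{classification}[thm]{Classification}
\newtheorem{classlist}[thm]{Classification list}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\g}[1]{\unskip~\mbox{$[#1]$}}
\newcolumntype{R}[1]{>{\raggedright\arraybackslash}p{#1}}
\renewcommand{\arraystretch}{1.2}

\title[Gorenstein Fano threefolds with a two-torus action]
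{On the classification of Gorenstein Fano threefolds with a two-torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"auerle and Hausen found that the non-toric, $\QQ$-factorial, Gorenstein, log terminal Fano threefolds of Picard number one with an effective action of a two-dimensional torus form $538$ families. We give a proof that needs no computer.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article are singular Fano threefolds with many symmetries. The ground field $\KK$ is algebraically closed of characteristic zero, and Fano varieties are normal and projective with ample anticanonical class. In the toric case, the canonical Fano threefolds are known by work of Kasprzyk~\cite{Ka}. For actions of a two-dimensional torus, the terminal $\QQ$-factorial ones of Picard number one are listed in~\cite{BHHN}. B\"auerle and Hausen~\cite{BH} settled the Gorenstein log terminal case, see also~\cite[Chapter~2]{Bae}, and Ghirlanda~\cite{Gh1} treats a class of Gorenstein threefolds with $\KK^*$-action. Our aim is a simpler proof of the result of~\cite{BH}, which reads as follows.

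\begin{classification}\label{main}
The non-toric, $\QQ$-factorial, Gorenstein, log terminal Fano threefolds $X$ of Picard number one with an effective action of a two-dimensional torus form $538$ families, and each such $X$ is isomorphic to exactly one member of exactly one family. With $\Cl(X)\cong\ZZ\oplus\Gamma$, the numbers of families are
\[
\begin{array}{l|cccccccccccc}
\Gamma&1&2&2^2&2^3&2{\cdot}4&2{\cdot}6&3&3^2&4&5&6&8\\ \hline
\text{sporadic varieties}&242&163&46&6&4&1&26&1&18&4&8&2\\
\text{one-dimensional families}&3&4&5&1&1&&1&&1&&&\\
\text{two-dimensional families}&&&1&&&&&&&&&
\end{array}
\]
Here $n$ stands for $\ZZ/n\ZZ$, and powers and products stand for direct sums.
\end{classification}

Members of a family are counted up to isomorphism; Proposition~\ref{iso} says exactly which parameter values give the same member.

Let us compare the two proofs. In~\cite{BH}, the variety is encoded by an integral matrix $P$, which has one of eight formats, and these are subdivided according to the exponents. The matrix is brought into a special shape and its entries are bounded. A computer then runs through the candidates, tests their properties and removes repetitions. The article carries this out for one of the eight formats. We use none of its results, but we owe two ideas to it: the Gorenstein property yields unit fraction identities, and isomorphisms can be made equivariant.

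We never compute $P$. Instead, we read the Gorenstein conditions as \emph{defining relations} of a group $\widetilde K$, of which $\Cl(X)$ is a quotient. It turns out that primitivity of the columns of $P$ is then automatic, and that the other requirement on $P$ only asks a few explicit torsion elements to stay non-zero. The result is an exact parametrization, Theorem~\ref{param}: a family is a solution of the single identity~\eqref{id} together with a subgroup of a small finite group. The identity reduces to the classical lists of unit fraction sums with three or four terms and to equations in two unknowns. A finite enumeration remains, but it is done by hand, and all its entries are displayed below.

Treating weights first and torsion afterwards has a toric precedent in the work of Batyrev~\cite{Bat} and Conrads~\cite{Co} on reflexive simplices. Algorithms of this kind are given in~\cite{Gh2,Ro} for toric varieties and by Hausen and Wei\ss~\cite{HW} for general toric complete intersections. The latter also observe that coarsening the grading preserves the Gorenstein property.

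Section~\ref{sec:back} collects the general facts we need. In Section~\ref{sec:gor} we prove the parametrization and compute the finite groups. Section~\ref{sec:cases} solves the identity, and Section~\ref{sec:lists} contains the lists and the count.

\section{Torus actions of complexity one}\label{sec:back}

We recall the description by Cox rings from~\cite{HH,HS}, see also~\cite[Sections~3.4 and~4.4]{ADHL}, specialized to threefolds of Picard number one.

\begin{construction}\label{ring}
Take variables $T_1,\dots,T_n,Y_1,\dots,Y_r$, integers $2\le p_1\le\dots\le p_r$ and a list of $s=n+r-2\ge3$ monomials $f_1,\dots,f_s$ of one of two types:
\[
\begin{array}{llll}
\text{Type I:}&n=3,&T_1^{l_1}T_2^{l_2}T_3^{l_3},\ Y_1^{p_1},\dots,Y_r^{p_r},&l=(l_1,l_2,l_3)\in\ZZ_{\ge0}^3\setminus\{0\},\\
\text{Type II:}&n=4,&T_1^aT_2^b,\ T_3^cT_4^d,\ Y_1^{p_1},\dots,Y_r^{p_r},&l=(a,b,c,d)\in\ZZ_{\ge1}^4.
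\end{array}
\]
If $l$ has only one non-zero entry, we require this entry to be at least $p_r$. We often write $l$ as a string of digits, for instance $210$ for $(2,1,0)$. For pairwise linearly independent $A_1,\dots,A_s\in\KK^2$, set
\[
R=\KK[T,Y]\Big/\Bigl\langle\det\begin{bmatrix}f_i&f_{i+1}&f_{i+2}\\A_i&A_{i+1}&A_{i+2}\end{bmatrix};\ 1\le i\le s-2\Bigr\rangle .
\]
Let $K_0$ be the abelian group generated by $\omega_j=\deg T_j$ and $\eta_i=\deg Y_i$, subject to the condition that all $f_i$ have the same degree $\mu$, and put
\[
\kappa=\omega_1+\dots+\omega_n+\eta_1+\dots+\eta_r-(s-2)\mu .
\]
We keep these symbols in quotients of $K_0$. A \emph{Cox grading} is a quotient $K$ of $K_0$ of rank one, in which all variables have positive degree, such that
\begin{enumerate}
\item[(a)] the map $K_0\to K$ is injective on the torsion subgroup,
\item[(b)] the degrees of any $n+r-1$ variables generate $K$.
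\end{enumerate}
A Cox grading defines the variety $X=(\Spec R\setminus\{0\})/\Spec\KK[K]$.
\end{construction}

\begin{thm}\label{known}
The variety $X$ is a non-toric, rational, normal, $\QQ$-factorial, projective threefold with an effective action of a two-dimensional torus, with $\Cl(X)=K$ and Cox ring $R$. Every such threefold of Picard number one arises in this way. Moreover:
\begin{enumerate}
\item[(i)] The anticanonical class is $\kappa$. A class is Cartier at $[z]\in X$ if and only if it lies in the subgroup generated by the degrees of the variables not vanishing at $z$.
\item[(ii)] $X$ is log terminal if and only if the largest exponents $m_i$ of the $f_i$ satisfy $\sum(1-1/m_i)<2$.
\item[(iii)] The $f_i$ span a pencil in $R$, which defines the rational quotient $X\dashrightarrow\PP_1$. Its non-prime members are the divisors of the $f_i$, lying over the points $[A_i]$. The invariant prime divisors dominating $\PP_1$ are those of the variables occurring in no $f_i$.
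\end{enumerate}
\end{thm}

For the first statements and~(iii), see~\cite[Theorems~3.4.3.7 and~4.4.1.6]{ADHL} and~\cite{HS}. For~(i), see~\cite[Propositions~3.3.1.5 and~3.3.3.2]{ADHL}. Item~(ii) is~\cite[Theorem~3.13]{ABHW}, since any choice of one variable from each $f_i$ is the exact set of vanishing coordinates of some point of $X$.

\begin{rema}
The references allow any list of non-linear monomials in disjoint sets of variables, plus variables occurring in none of them. As $\dim R=4$, there are two more variables than monomials, and this leaves our two types. The rows of their matrix $P$ are a basis of $\ker(\ZZ^{n+r}\to K)$ extending a basis of $\ker(\ZZ^{n+r}\to K_0)$. Condition~(a) says that such a basis exists, and~(b) says that the columns of $P$ are primitive.

Rationality is no restriction for us. A log terminal Fano variety has rational singularities and $H^1(X,\mathcal O_X)=0$, so the quotient curve has genus zero.
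\end{rema}

By a \emph{renumbering} we mean a bijection of the variables that matches the monomials.

\begin{prop}\label{iso}
Two Fano varieties $X,X'$ from Construction~\ref{ring} are isomorphic if and only if some renumbering identifies their gradings and some automorphism of $\PP_1$ matches the points $[A_i]$ and $[A_i']$ accordingly.
\end{prop}

\begin{proof}
The automorphism groups are affine algebraic, and the acting tori are maximal because the varieties are not toric. Maximal tori are conjugate, so an isomorphism can be chosen to respect the torus actions. By Theorem~\ref{known}(iii), it then matches the points $[A_i]$, the divisors of the variables and their multiplicities. It also respects the relations among the classes of these divisors. Conversely, the stated condition gives an isomorphism of graded rings after rescaling the variables.
\end{proof}

Thus, a \emph{family} is given by monomials and a Cox grading, up to renumbering. Its members are the configurations of $s$ points on $\PP_1$ modulo $\mathrm{PGL}_2$ and a finite group, so its dimension is $s-3$.

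\section{The Gorenstein gradings}\label{sec:gor}

Let $B\subseteq K_0$ be the subgroup generated by the $\eta_i$. Its only relations are $p_i\eta_i=\mu$, so it is the rank one group of Geigle and Lenzing~\cite{GL}, and $B/\ZZ\mu=\bigoplus\ZZ/p_i\ZZ$. For $r=2$, the group $B_{\tors}$ is cyclic of order $\gcd(p_1,p_2)$. By~(a), $B$ embeds into every Cox grading. We set
\[
L=\lcm(p_1,\dots,p_r),\qquad \theta=(r-1)\mu-\sum\eta_i,\qquad \delta=r-1-\sum\frac1{p_i}.
\]

\begin{prop}\label{gor}
The variety $X$ is Gorenstein and Fano if and only if there are positive integers $\alpha_j$ with $\kappa=\alpha_1\omega_1=\dots=\alpha_n\omega_n$ in $K$ and, in Type~I, moreover $\kappa\in B$.
\end{prop}

\begin{proof}
We use Theorem~\ref{known}(i). If two of the $f_i$ vanish at a point of $\Spec R$, then all do. So points of $X$ with $T_1=\dots=T_n=0$ exist precisely in Type~I, and no $Y_i$ vanishes there. Hence the conditions are sufficient, and $\kappa\in B$ is necessary in Type~I.

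If no $f_i$ is a power of $T_j$, then the coordinate point of $T_j$ lies on $X$ and gives $\kappa\in\ZZ\omega_j$. Now let $f_1=T_j^m$. By~(a), the group $\langle\omega_j,B\rangle/\ZZ\mu$ equals $\ZZ/m\ZZ\oplus\bigoplus\ZZ/p_i\ZZ$. Any $r$ of the variables $T_j,Y_1,\dots,Y_r$ are the non-vanishing ones at some point. Thus every component of $\kappa$ in this sum is zero, and $\kappa\in\ZZ\mu\subseteq\ZZ\omega_j$.
\end{proof}

We normalize $K\to\QQ$ by $\kappa\mapsto1$ and call its values \emph{weights}. Then $T_j$ has weight $q_j=1/\alpha_j$, and the definition of $\kappa$ turns into the following identity.

\begin{construction}\label{univ}
A \emph{datum} $(\alpha;l;p)$ consists of exponents as in Construction~\ref{ring} that satisfy the inequality of Theorem~\ref{known}(ii), and positive integers $\alpha_j=1/q_j$ with
\begin{equation}\label{id}
q_1+\dots+q_n=1+(\delta+n-3)\,w .
\end{equation}
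Here $w$ is the weight of $\mu$. In Type~I, we set $w=\sum l_jq_j$ and require $k:=L/w$ to be an integer, which says that $B$ contains an element of weight one. In Type~II, we require $w=aq_1+bq_2=cq_3+dq_4$. With a datum we associate the groups
\[
\widetilde K=K_0/\langle\alpha_j\omega_j-\kappa;\ j=1,\dots,n\rangle,\qquad G=\widetilde K_{\tors}.
\]
By~\eqref{id}, weights are defined on $\widetilde K$, so $\widetilde K$ has rank one and $G$ consists of its elements of weight zero. If two monomials $f_i\ne f_j$ are both $\pi$-th powers for a prime $\pi$, we call $\deg f_i^{1/\pi}-\deg f_j^{1/\pi}$ a \emph{root difference}. A subgroup $U\subseteq G$, and likewise the quotient $\widetilde K/U$, is \emph{admissible} if $U$ contains no root difference and, in Type~I, $\kappa\in B+U$.
\end{construction}

\begin{thm}\label{param}
The families of Classification~\ref{main} correspond bijectively to the pairs consisting of a datum and an admissible quotient $\widetilde K/U$, up to renumbering. The divisor class group is $\widetilde K/U\cong\ZZ\oplus G/U$.
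\end{thm}

\begin{proof}
By Theorem~\ref{known} and Propositions~\ref{iso} and~\ref{gor}, it suffices to show that $K=\widetilde K/U$ is a Cox grading if and only if $U$ contains no root difference.

Condition~(b) always holds. Indeed, divide $K$ by the degrees of all variables but one. This kills $\mu$, as some $f_i$ avoids the omitted variable. It kills $\kappa$, as it kills some $\omega_j$. By the definition of $\kappa$, it then kills the degree of the omitted variable.

For~(a), consider an element of prime order $\pi$ in $K_0$, represented by a Laurent monomial $h$. Then $h^\pi=\prod f_i^{e_i}$ with $\sum e_i=0$. The $f_i$ have no variables in common, so $\pi$ divides $e_i$ unless $f_i$ is a $\pi$-th power. Hence the $\pi$-torsion of $K_0$ is spanned by the root differences for $\pi$, and these are non-zero in $K_0$. By log terminality, at most two $f_i$ are $\pi$-th powers, or $\pi=2$ and there are three. In both cases, every subgroup of order $\pi$ is generated by a root difference. The claim follows.
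\end{proof}

It remains to make the admissible quotients easy to read off. Write $N=\lcm(\alpha_1,\dots,\alpha_n)$ and
\[
E(\alpha)=\Bigl\{u\in\bigoplus\ZZ/\alpha_j\ZZ;\ \sum u_jq_j\in\ZZ\Bigr\},\qquad |E(\alpha)|=\alpha_1\cdots\alpha_n/N .
\]

\begin{prop}\label{groupII}
Consider a datum of Type~II with $r=1$ and write $p=p_1$. Then
\[
G=E(\alpha)\big/\bigl\langle(a,b,-c,-d),\ (p,p,p,p)-(p-1)(0,0,c,d)\bigr\rangle,
\]
where root differences are computed by means of $\eta_1=(-1,-1,c-1,d-1)$. In particular:
\begin{enumerate}
\item[(i)] If $c=d=\alpha_3=1$, then $G=g_0\ZZ/g_1\ZZ$ with $g_0=\alpha_1/\gcd(\alpha_1,\alpha_2)$ and $g_1=\gcd(\alpha_1,a+p,p\alpha_4)$. The root differences are $\pm(a+p)/\pi$ for the primes $\pi$ dividing $a$, $b$ and $p$.
\item[(ii)] If $(c,d,p)=(2,1,2)$, then $G=E(\alpha_1,\alpha_2,\alpha_3)/\langle(a+2,b+2,-2),(2\alpha_4,2\alpha_4,0)\rangle$. There is a root difference only for even $a$ and $b$, namely $(a/2+1,b/2+1,-1)$.
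\end{enumerate}
\end{prop}

\begin{proof}
The group $G$ is the kernel of the weight map $\widetilde K/\ZZ\kappa\to\QQ/\ZZ$. Modulo $\kappa$, we have $\alpha_j\omega_j=0$ and $\eta_1=\mu-\sum\omega_j$, and the two displayed vectors express the remaining relations. In~(i) and~(ii), use the second vector to eliminate $\omega_4$. In~(i), project to the first coordinate afterwards.
\end{proof}

\begin{exam}
Take $T_1^aT_2^{12-a}+T_3T_4+Y_1^2$ with $a\le6$ and $\alpha=(8,8,1,2)$. Then $G$ is cyclic of order $\gcd(a+2,4)$. For $a=1,3,5$ it is trivial, and we get three varieties with class group $\ZZ$. For $a=2,4,6$ it has order $4,2,4$, and the root difference is $2,1,0$ respectively. So only $U=0$ is admissible for $a=2,4$, and no subgroup is for $a=6$. This accounts for five of the $538$ families.
\end{exam}

\begin{setting}\label{beta}
Consider a datum of Type~I. For $\beta\in B$ of weight one, let $K_\beta=\widetilde K/\langle\kappa-\beta\rangle$, with torsion subgroup $G_\beta$. Thus $K_\beta$ arises from $B$ by adjoining $\omega_1,\omega_2,\omega_3$ subject to
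\begin{equation}\label{rel}
\alpha_j\omega_j=\beta,\qquad\omega_1+\omega_2+\omega_3=\beta+\theta,\qquad l_1\omega_1+l_2\omega_2+l_3\omega_3=\mu .
\end{equation}
We call $\beta$ \emph{consistent} if $B\to K_\beta$ is injective. The cokernel of this map is
\[
C=\Bigl(\bigoplus\ZZ/\alpha_j\ZZ\Bigr)\big/\langle(1,1,1),\,l\rangle .
\]
For $\alpha_1=1$, it is cyclic of order $\gcd(\alpha_2,\alpha_3,l_2-l_3)$. Let $C^0$ be the kernel of the weight map $C\to\QQ/\frac1k\ZZ$. Its index in $C$ is $N/\gcd(N,k)$.
\end{setting}

\begin{prop}\label{groupI}
In Setting~\ref{beta}, each consistent $\beta$ gives an exact sequence
\[
0\to B_{\tors}\to G_\beta\to C^0\to0 .
\]
The admissible quotients are, without repetition, the groups $K_\beta/U$, where $\beta$ is consistent, $U\subseteq G_\beta$ meets $B$ trivially, and the image of $U$ in $C$ contains $l/\pi$ for no prime $\pi$ dividing $l$ and $L$. If $B$ is torsion free, then $\beta$ is unique and consistent, and $G_\beta=C^0$.
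\end{prop}

\begin{proof}
The sequence is exact because the weights of $B$ form the group $\frac1k\ZZ$. An admissible quotient contains $B$ and thus determines $\beta=\kappa$. Now let $\pi$ divide $l$ and $L$. Then at most one $p_i$ is divisible by $\pi$, or $\pi=2$ and at most two are. Hence the solutions of $\pi\xi=\mu$ in $B$ are just the $(p_i/\pi)\eta_i$. So a root difference for $\pi$ involving $f_1$ vanishes in $K_\beta/U$ if and only if $\deg f_1^{1/\pi}\in B+U$.
\end{proof}

We say that $G_\beta$ \emph{splits} if this sequence does. For $p=(2,m)$ with $m$ even, there is a quick test. Here $B=\ZZ\eta_2\oplus\langle\tau\rangle$ with $\tau$ of order two. Define $\chi\colon B\to\QQ/\ZZ$ by $\chi(\eta_2)=0$ and $\chi(\tau)=\frac12$. The two candidates $\beta$ are distinguished by $\varepsilon=\chi(\beta)\in\{0,\frac12\}$. A candidate is consistent if and only if $\chi$ extends to $K_\beta$, that is, if and only if
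\begin{equation}\label{test}
\alpha_jt_j=\varepsilon,\qquad t_1+t_2+t_3=\varepsilon+\tfrac12,\qquad l_1t_1+l_2t_2+l_3t_3=0
\end{equation}
is solvable in $\QQ/\ZZ$. A solution in $\frac12\ZZ/\ZZ$ splits $G_\beta$.

\begin{prop}\label{cons}
In Setting~\ref{beta}, the following holds.
\begin{enumerate}
\item[(i)] For $l=111$, a consistent $\beta$ exists if and only if $k\mid N$, and it is unique. If $\alpha_1=1$ and $r=2$, then $G_\beta$ is cyclic.
\item[(ii)] For $l=110$, a consistent $\beta$ exists if and only if $L$ is coprime to $\alpha_3-1$ and divides $\alpha_3(\alpha_1+\alpha_2)/\gcd(\alpha_1,\alpha_2)$, and it is unique. If $\alpha_1=2$ and $\alpha_3$ is even, then $G_\beta$ splits.
\item[(iii)] Let $p=(2,m)$ with $m$ even, and let $l$ be $221$, $220$, $211$ or $210$. Then $\varepsilon=0$ is consistent if and only if $\alpha_j$ and $l_j$ are both even for some $j$, and then $G_\beta$ splits. Moreover, $\varepsilon=\frac12$ is consistent if and only if $l=210$ and $\alpha_1,2\alpha_2,\alpha_3$ have the same $2$-adic valuation.
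\end{enumerate}
\end{prop}

\begin{proof}
In~(i), the relations~\eqref{rel} force $\beta=\mu-\theta$, which is $(1,\dots,1)$ in $B/\ZZ\mu$. Eliminating the $\omega_j$ leaves the single relation $Nw\beta=N\mu$. It holds in $B$ if and only if $L\mid Nw$. For $\alpha_1=1$ and $r=2$, the rank one group $K_\beta$ is generated by $\omega_2$ and $\eta_1$, so its torsion is cyclic.

In~(ii), the relations force $\omega_3\in B$ and $(\alpha_3-1)\omega_3=\mu-\theta$. So $\alpha_3-1$ is a unit modulo each $p_i$. Conversely, this equation then has a unique solution in $B$, because $kq_3=k-L(1-\delta)$ is an integer and $L$ annihilates $B_{\tors}$. We have $\beta=\alpha_3\omega_3$. Eliminating $\omega_1,\omega_2$ leaves $N'w\beta=N'\mu$ with $N'=\lcm(\alpha_1,\alpha_2)$, which holds if and only if $L\mid\alpha_3N'w$. The splitting is given by the $2$-torsion element $\omega_1-(\alpha_3/2)\omega_3$, whose class generates $C$.

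In~(iii), if $\alpha_j$ and $l_j$ are even, take $t_j=\frac12$ and the other two entries zero. Conversely, consider a solution of~\eqref{test}. For $l=221$ we get $t_3=0$, hence $\varepsilon=0$ and $t_1+t_2=\frac12$. For $l=220$, the identity~\eqref{id} reads $q_3+1/k=1$, so $\alpha_3=2$ and $\varepsilon=2t_3=0$. For $l=211$ we get $t_1=\varepsilon+\frac12$, hence $\varepsilon=0$ and $\alpha_1$ is even. For $l=210$, the last two equations amount to $t_2=-2t_1$ and $t_3=t_1+\varepsilon+\frac12$. In each case, the assertion follows from $\alpha_jt_j=\varepsilon$.
\end{proof}

\section{Elaboration of the two types}\label{sec:cases}

We solve~\eqref{id}. Recall that the triples of positive integers whose reciprocals sum to more than one are the \emph{platonic} triples $(1,x,y)$, $(2,2,y)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. Those with sum one are
\begin{equation}\label{U3}
(2,3,6),\ (2,4,4),\ (3,3,3),
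\end{equation}
and the quadruples with sum one are
\begin{equation}\label{U4}
\begin{gathered}
(2,3,7,42),\ (2,3,8,24),\ (2,3,9,18),\ (2,3,10,15),\ (2,3,12,12),\\
(2,4,5,20),\ (2,4,6,12),\ (2,4,8,8),\ (2,5,5,10),\ (2,6,6,6),\\
(3,3,4,12),\ (3,3,6,6),\ (3,4,4,6),\ (4,4,4,4).
\end{gathered}
\end{equation}
Beyond this, we only meet linear equations and equations $u/x+v/y=t$ in two unknowns $x,y$. The latter are solved by factoring $(tx-u)(ty-v)=uv$.

The solutions are recorded in Section~\ref{sec:lists}. There, each datum is followed by its \emph{bracket}, the list of torsion groups of its admissible quotients up to renumbering. The empty bracket is written $[-]$.

\begin{prop}\label{typeI}
Up to renumbering, each datum of Type~I with non-empty bracket occurs exactly once in Lists~\ref{L1}--\ref{L4} and~\ref{L8}, and its bracket is as stated there.
\end{prop}

\begin{proof}
Log terminality means $\delta l_j<1$ for all $j$, and~\eqref{id} reads
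\[
q_1+q_2+q_3=1+\delta w,\qquad\text{or equivalently}\qquad\sum(1-\delta l_j)q_j=1 .
\]

\emph{Case 1: $p=(2,2)$.} Here $\delta=0$, so $\alpha$ is from~\eqref{U3}. The root difference $\tau=\eta_1-\eta_2$ equals $\kappa-\omega_1-\omega_2-\omega_3$. For $\alpha=(3,3,3)$ this gives $3\tau=0$, hence $\tau=0$, and no subgroup is admissible. Otherwise, $2\tau=0$ yields
\[
\begin{array}{llll}
\alpha=(6,3,2):&\omega_2=2\omega_1,&\omega_3=3\omega_1+\tau,&e:=l_1+2l_2+3l_3=12/k,\\
\alpha=(4,4,2):&\omega_2=\omega_1+\xi,&\omega_3=2\omega_1+\xi+\tau,&e:=l_1+l_2+2l_3=8/k,
\end{array}
\]
with $2\xi=0$. Put $\xi=0$ in the first line. The only further relation of $\widetilde K$ is
\[
2\eta_1=e\omega_1+\rho(l),\qquad\rho(l):=(l_2+l_3)\xi+l_3\tau .
\]
For $e=3$, we have $G=\langle\tau\rangle$ and $\kappa=4\eta_1$, so the bracket is $[2]$. Otherwise $e$ is even, and with $\zeta=\eta_1-(e/2)\omega_1$ we obtain
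\[
G=\langle\tau,\xi,\zeta;\ 2\tau=2\xi=0,\ 2\zeta=\rho(l)\rangle .
\]
A subgroup is admissible if and only if it contains $k\zeta$ or $k\zeta+\tau$, avoids $\tau$ and, for $l\in2\ZZ^3$, avoids $\zeta+\rho(l/2)$ and $\zeta+\rho(l/2)+\tau$. Swapping $Y_1$ and $Y_2$ replaces $\zeta$ by $\zeta+\tau$. Swapping $T_1$ and $T_2$, where possible, fixes all admissible subgroups. For $l=200$ and $l=002$ we may permute three squares; if $\alpha=(4,4,2)$, then the four admissible subgroups of order two form orbits of lengths one and three. This gives List~\ref{L1}.

\smallskip
\emph{Case 2: $p$ is one of $(2,3)$, $(2,4)$, $(2,5)$, $(3,3)$, $(3,4)$, $(3,5)$.} As $\delta>0$, the triple $\alpha$ is platonic. We order it increasingly.
\begin{itemize}
\item If $\alpha_1=1$, then $l_1\ge1$ and thus $w>1$. So $k<L$ and $q_2+q_3=L\delta/k$.
\item If $\alpha=(2,2,y)$, then $y(l_1+l_2)+2l_3=2/\delta$, where $l_1+l_2\ge1$.
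\item If $\alpha=(2,3,y)$ with $y=3,4,5$, then $\delta w=1/y-1/6$.
\end{itemize}
Solving $\sum l_jq_j=w$ with $l_j<1/\delta$ gives the data of List~\ref{L2}. Propositions~\ref{groupI} and~\ref{cons} provide the groups $G_\beta$, except for twelve data.

Seven of these have $p=(2,4)$ and $\max l_j=3$, and we apply~\eqref{test}. For $\alpha=(1,2,2)$, the system reduces to $l_3(\varepsilon+\frac12)=0$. So $\varepsilon=\frac12$ for odd $l_3$, and both values occur for $l=320$. The other three data, with $l=130,131,310$, force $\varepsilon=0$ and have the solutions $(0,0,\frac12)$, $(0,\frac14,\frac14)$, $(0,0,\frac12)$.

The remaining five have $p=(3,3)$ and $\max l_j=2$. Here $B=\ZZ\theta\oplus\ZZ/3\ZZ$ and $\mu=3\theta$. Multiplying the sum relation in~\eqref{rel} by $N$ gives $(N/k)\beta=N\theta$, and $N/k\le2$ forces $\beta=k\theta$. The projection $B\to\ZZ/3\ZZ$ extends to $K_\beta$ by $\omega_j\mapsto0$. So $\beta$ is consistent and $G_\beta$ splits.

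\smallskip
For all other $p$, put $\nu=1-\delta$. Either $p=(2,m)$ with $m\ge6$, and then $\frac12<\nu\le\frac23$ and all $l_j\le2$; or $\nu\le\frac12$ and all $l_j\le1$. We order $l$ decreasingly. From now on, all groups are given by Propositions~\ref{groupI} and~\ref{cons}.

\smallskip
\emph{Case 3: $p=(2,m)$ with $m\ge6$, and $l_1=2$.} We can discard $l=222$, as $l/2$ vanishes in $C$. The number $h=2m/w$ is an integer, and it is even if $m$ is. The identity becomes $\sum(1-l_j/2)q_j+2/h=1$. So, for $l=221,220,211,210$, the tuple
\[
(2\alpha_3,h,h),\qquad(\alpha_3,h,h),\qquad(2\alpha_2,2\alpha_3,h,h),\qquad(2\alpha_2,\alpha_3,h,h)
\]
respectively occurs in~\eqref{U3} or~\eqref{U4}. In view of $m=hw/2\ge6$ and the parity condition, we are left with the following, which is List~\ref{L3}:
\[
\begin{array}{lll}
221:&\alpha_3=1,&m=4q_1+4q_2+2,\\
220:&\alpha_3=2,&m=4q_1+4q_2,\\
211:&(h,\alpha_2,\alpha_3)=(4,2,2),(6,1,3),(8,1,2),&m=hq_1+h-2,\\
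210:&(h,\alpha_2,\alpha_3)=(6,1,6),(6,3,2),(8,1,4),(8,2,2),(12,1,3),&m=hq_1+hq_2/2 .
\end{array}
\]

\smallskip
\emph{Case 4: $l=111$.} We have $q_1+q_2+q_3=1/\nu$ and need $k=L\nu$ to divide $N$. For $p=(2,m)$, either $\alpha=(2,2,2)$ and $k=4$, which fails, or $\alpha=(1,x,y)$ with $2\le x\le4$, $x\le y$ and $1/x+1/y+4/(m+2)=1$. The solutions $(x,y,m)$ are
\[
(2,6,10),\ (2,10,8),\ (2,18,7),\ (4,4,6);\qquad(2,3,22),\ (2,4,14),\ (3,3,10),\ (3,6,6),
\]
and precisely the first four satisfy $k\mid N$. For $\nu\le\frac12$, we have $\alpha=(1,2,2)$ or $\alpha=(1,1,y)$. In the first case $\nu=\frac12$ and $L\mid4$, so $p$ is $(4,4)$ or $(2,2,2)$. In the second, $k=Ly/(2y+1)$ divides $y$, so $k=y$ and $L=2k+1$. As $L$ is odd, $r=2$. Writing $p=(gu,gv)$ with coprime $u,v$, we get $guv=2(u+v)+1$. Thus $p$ is $(5,5)$, $(3,9)$ or $(3,7)$.

\smallskip
\emph{Case 5: $l=110$.} We have $\nu(q_1+q_2)=1-q_3$ and may assume $\alpha_1\le\alpha_2$. If $\alpha_1\ge2$, then $\nu\le\frac23$ leaves $\alpha=(2,2,2),(2,3,2),(2,4,2),(2,2,3)$. Proposition~\ref{cons}(ii) allows $p=(4,4)$ and $(2,2,2)$ for the first, $(2,10)$ for the second, $(2,6)$ for the third and nothing for the last. For $\alpha=(1,z-1,y)$, the conditions are
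\[
\nu=\Bigl(1-\frac1y\Bigr)\Bigl(1-\frac1z\Bigr),\qquad z\mid L,\qquad L\mid yz,\qquad\gcd(y-1,L)=1,
\]
and $C=0$. Let $M$ be the larger of $y$ and $z$.

Suppose that the smaller one is $2$. For $r=2$, the tuple $(2,p_1,p_2,2M)$ occurs in~\eqref{U4}, with $p_1$ and $p_2$ dividing $2M$. For $r=3$, the bound $\nu\ge\frac14$ leaves $p=(2,2,4)$ with $M=2$ and $p=(2,2,3)$ with $M=3$.

Suppose that $y,z\ge3$. If $\nu\le\frac12$, then $\{y,z\}$ is $\{3\}$ or $\{3,4\}$. The first gives $p=(3,9)$, and the second violates coprimality. Otherwise $p=(2,m)$, and $\min(y,z)$ is $3$, $4$ or $5$. This gives $(m-6)(M-4)=24$, $(m-4)(M-3)=12$ or $m=M=6$ respectively.

The solutions of Cases~4 and~5 that meet the divisibility conditions form List~\ref{L4} and, for $r=3$, the first part of List~\ref{L8}.

\smallskip
\emph{Renumberings in Cases 2 to 5.} The data with two consistent $\beta$ have no symmetry, and subgroups of a cyclic group are distinguished by their order. Eight data have both a symmetry and a non-cyclic $G_\beta$. The table shows generators of their non-trivial admissible subgroups, with orbits separated by bars.
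\[
\begin{array}{ccc|l}
\alpha&l&p&\text{generators}\\ \hline
(1,4,4)&122&(2,4)&2\omega_2-\eta_2\ \mid\ 2\omega_2-\eta_2+\tau\\
(2,2,2)&211&(2,4)&\omega_2-\eta_2\ \mid\ \omega_2-\eta_2+\tau\\
(2,2,4)&110&(2,4)&\omega_1-\eta_1\ \mid\ \omega_1-\eta_1+\tau\\
(2,2,2)&220&(2,4)&\omega_1-\eta_2,\ \omega_2-\eta_2\ \mid\ \omega_1-\eta_2+\tau,\ \omega_2-\eta_2+\tau\\
(2,2,1)&221&(2,6)&\omega_1-\eta_2,\ \omega_2-\eta_2\\
(2,2,2)&111&(3,3)&\omega_1-\omega_2,\ \omega_1-\omega_3,\ \omega_2-\omega_3\\
(2,2,2)&110&(4,4)&\omega_1-\omega_3,\ \omega_2-\omega_3\\
(2,2,2)&110&(2,2,2)&\omega_1-\eta_1,\ \omega_1-\eta_2,\ \omega_1-\eta_3\ \mid\ \omega_1-\omega_3
\end{array}
\]
This determines all brackets.
\end{proof}

\begin{prop}\label{typeII}
Up to renumbering, each datum of Type~II with non-empty bracket occurs exactly once in Lists~\ref{L5}--\ref{L8}, and its bracket is as stated there.
\end{prop}

\begin{proof}
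We arrange $d\le c\le\max(a,b)$. In the first three cases, $r=1$ and $p=p_1$, and the groups are given by Proposition~\ref{groupII}.

\smallskip
\emph{Case 1: $c=1$.} Substituting $w=q_3+q_4$ in~\eqref{id}, we see that $(\alpha_1,\alpha_2,p\alpha_3,p\alpha_4)$ occurs in~\eqref{U4}. So we pick two entries of such a quadruple and a common divisor $p\ge2$, and solve $aq_1+bq_2=q_3+q_4$. This is List~\ref{L5}. Swapping the first two monomials causes one repetition, $\alpha=(3,3,2,6)$, which we omit.

\smallskip
\emph{Case 2: $c=p=2$.} For $d=1$, the identity says that $(\alpha_1,\alpha_2,2\alpha_4)$ occurs in~\eqref{U3}. Thus $(\alpha_1,\alpha_2,\alpha_4)$ is $(2,3,3)$, $(2,4,2)$, $(3,6,1)$ or $(4,4,1)$, and equating the two expressions for $w$ gives respectively
\[
3a+2b=2+12q_3,\qquad2a+b=2+8q_3,\qquad2a+b=6+12q_3,\qquad a+b=4+8q_3 .
\]
For $d=2$, we get $\alpha_1=\alpha_2=2$ and $a+b=4(q_3+q_4)$. Here we may assume $a+b\ge4$, since $a+b=3$ has just been treated. This is List~\ref{L6}.

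\smallskip
\emph{Case 3: $c\ge2$ and $(c,p)\ne(2,2)$.} Define $\lambda$ by $1/\lambda=1-1/c-1/p$. Log terminality says $a,b<\lambda$. We have $\lambda\le6$, and $c=2$ or $(c,p)=(3,2)$. Eliminating $q_3$ from~\eqref{id} gives
\begin{equation}\label{red}
q_1+q_2+(1-d/c)\,q_4=1+w/\lambda .
\end{equation}
We assume $\alpha_1\le\alpha_2$ and go through the possible pairs $(c,d)$.

Let $d=c$. Then $\alpha_1=1$, $a\alpha_2+b=\lambda$ and $q_3+q_4=\lambda q_2/c$. In particular, $\lambda$ is an integer, so $(c,p)$ is $(2,3)$, $(2,4)$, $(2,6)$ or $(3,2)$.

Let $(c,d)=(2,1)$. By~\eqref{red}, the triple $(\alpha_1,\alpha_2,2\alpha_4)$ is platonic. It is not a permutation of $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, as this would give $w\le q_4$. There remain
\begin{itemize}
\item $\alpha_1=\alpha_2=2$, with $(a+b)\alpha_4=\lambda$ and $\alpha_3=(p-2)\alpha_4$;
\item $\alpha_1=2<\alpha_2$ and $\alpha_4=1$, with $a\alpha_2+2b=2\lambda$ and $\alpha_3=2\alpha_2/(\lambda-\alpha_2)$;
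\item $\alpha_1=1$, with $pq_2+q_4=(p-2)q_3$, where $1<w<pq_3$ gives $\alpha_3<p$.
\end{itemize}
In the last item, only $p\le5$ is needed. Indeed, $p\ge6$ implies $a,b\le2$. As we may swap $f_1$ and $f_2$, a new solution would have exponents $\{2,1\}$ and a variable of weight one in both monomials. If $q,q'$ are the weights of the two linear variables, then~\eqref{id} reads $(q+q')/2+w/p=1$. So $q,q'$ are not both one, and some squared variable has weight one. Then $w>2$, so both have weight one. We get $q=q'=(p-2)/(p+1)$, which is not a unit fraction.

Let $(c,d)=(3,2)$. Then~\eqref{id} reads $q_1+q_2=1+q_3/2$. So $\alpha_1=1$, $\alpha_2=2\alpha_3$ and $(6-b)q_3+4q_4=2a$, where $a,b\le5$.

Let $(c,d)=(3,1)$. Then~\eqref{id} reads $2(q_1+q_2-1)=q_3-q_4$.
\begin{itemize}
\item If $q_3=q_4$, then $\alpha_1=\alpha_2=2$ and $(a+b)\alpha_3=8$.
\item If $q_3>q_4$, then $\alpha_1=1$ and $2q_2+q_4=q_3$, where $1<w<4q_3$ gives $\alpha_3\le3$.
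\item If $q_3<q_4$, then $\alpha_1\ge2$ and $\alpha_2\ge3$. As $\max(a,b)\ge3$, equation~\eqref{red} gives $\frac23q_4\ge\frac5{12}$, so $\alpha_4=1$. Then either $\alpha_1=2$, $\alpha_2=2\alpha_3$ and $(a-2)\alpha_3=6-b$, or $\alpha_1=3$ and $(\alpha_2,\alpha_3)$ is $(3,3)$, $(4,6)$ or $(5,15)$.
\end{itemize}
The solutions of these equations, taken up to swapping $f_1$ and $f_2$, form List~\ref{L7}.

\smallskip
\emph{Renumberings in Cases 1 to 3.} Seven data have both a symmetry and a non-cyclic group $G$. Generators of their admissible subgroups of prime order are as follows, again sorted into orbits.
\[
\begin{array}{ccc|l}
\alpha&l&p&\text{generators in }E(\alpha)\\ \hline
(2,4,2,4)&1111&3&(1,2,0,0),\ (0,0,1,2)\ \mid\ (1,2,1,2)\\
(2,6,2,2)&1311&3&(1,0,1,0),\ (1,0,0,1)\ \mid\ (0,0,1,1)\\
(3,3,3,3)&1111&2&(1,2,0,0),\ (0,0,1,2)\ \mid\ (1,2,1,2),\ (1,2,2,1)\\
(4,4,2,2)&2211&2&(2,0,1,0),\ (2,0,0,1)\\
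(4,4,2,1)&4421&2&(1,3,0,0)\ \mid\ (2,0,1,0)\\
(2,2,2,2)&2222&2&(1,0,1,0),\ (1,0,0,1),\ (0,1,1,0),\ (0,1,0,1)\\
(1,2,2,2)&1222&4&(0,1,1,0),\ (0,1,0,1)
\end{array}
\]
Their other admissible subgroups are $0$ and, in the first three lines, $G$.

\smallskip
\emph{Case 4: $r\ge2$.} Log terminality forces $c=d=1$. So $q_1+q_2=1+\delta w$ and $w=q_3+q_4\le2$.

If $\delta>0$, we may assume $\alpha_1=1$. Then $1<w\le2$ gives $a=1$ and, say, $\alpha_3=1$. It follows that $\alpha_2=b\alpha_4$ and $1/\delta=b(\alpha_4+1)$. Moreover $\omega_2=\theta$, and $\widetilde K$ is the quotient of $B$ by the single relation $\mu=\delta^{-1}\theta$. So the only candidate for an admissible quotient is $B$, and it qualifies if and only if $L$ divides $1/\delta$. This means $L\delta=1$, that is, $p$ is $(2,3)$, $(2,4)$, $(3,3)$ or $(2,2,2)$.

If $\delta=0$, then $p=(2,2)$, $\alpha_1=\alpha_2=2$ and $a+b=2(q_3+q_4)\le4$. The root difference $\tau=\eta_1-\eta_2$ equals $\omega_1-\omega_2$, and $\mu=(a+b)\omega_1+b\tau$. For $(a,b)=(1,3)$, the relation $\mu=2\kappa$ kills $\tau$. For $(1,2)$ and $(2,2)$, the group $G$ is $\langle\tau\rangle$ and $\langle\tau,\eta_1-\kappa\rangle\cong(\ZZ/2\ZZ)^2$ respectively, and only $U=0$ is admissible. For $(1,1)$, it is generated by $\omega_3-\omega_1$, of order two, and $\eta_1-\omega_1$, whose double is $\tau$. The admissible subgroups are $0$, $\langle\omega_3-\omega_1\rangle$ and $\langle\omega_4-\omega_1\rangle$, and the last two are swapped by a renumbering. This completes List~\ref{L8}.
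\end{proof}

\section{Classification lists}\label{sec:lists}

A bracket applies to each of the items since the preceding bracket, and groups are abbreviated as in Classification~\ref{main}. Every entry of a bracket stands for one family. For instance, ``$510$, $411$ $[1,2]$'' describes four varieties: for each of the two vectors $l$, one with class group $\ZZ$ and one with $\ZZ\oplus\ZZ/2\ZZ$. The Cox ring is $R$, graded by $\widetilde K/U$.

\begin{classlist}\label{L1}
Type~I with $p=(2,2)$. For odd $k$, data with empty bracket are left out.
\end{classlist}
{\small
\begin{longtable}{c|c|R{11.5cm}}
$\alpha$&$k$&$l$\\ \hline
$(6,3,2)$&1&$(10,1,0)$, 630, 250, 412, 032 \g{2}\\
&2&301, 111 \g{4}; 410, 030 \g{2,2^2}; 600, 220, 002 \g{2^2}\\
&3&210 \g{2}\\
&4&300, 110 \g{2}\\
&6&200 \g{2^2}\\ \hline
$(4,4,2)$&1&710, 530, 312, 601, 421, 203 \g{2}; 620, 402 \g{2^2}\\
&2&310, 201 \g{2,4,2^2}; 111 \g{4,4,2{\cdot}4}; 400, 220 \g{2^2,2^2,2^2,2^3}; 002 \g{2^2,2^2,2^3}\\
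&4&110 \g{2,4,2^2,2{\cdot}4}; 200 \g{2^2,2^2,2^3}\\ \hline
\end{longtable}}

\begin{classlist}\label{L2}
Type~I with the six pairs $p$ of Case~2.
\end{classlist}
{\small
\begin{longtable}{c|c|R{11cm}}
$p$&$\alpha$&$l$\\ \hline
$(2,3)$&$(1,2,2)$&155, 253, 351, 342, 431, 520, 511 \g{1}; 244, 333, 440, 422 \g{-}\\
&$(1,3,6)$&152, 144, 230, 214 \g{1}; 222, 300 \g{-}\\
&$(1,4,4)$&153, 231 \g{1}; 144 \g{1,2}; 240 \g{2}; 222, 300 \g{-}\\
&$(1,4,12)$&140, 133 \g{1}\\
&$(1,6,6)$&151, 142 \g{1}; 133 \g{1,3}\\
&$(1,5,20)$&122 \g{1}\\
&$(1,6,12)$&130, 114 \g{1}; 122 \g{1,2}\\
&$(1,8,8)$&131 \g{1}; 140 \g{1,2}; 122 \g{1,2,4}\\
&$(1,6,30)$&111 \g{1}\\
&$(1,10,10)$&120 \g{1}; 111 \g{1,5}\\
&$(2,2,2)$&510, 411, 321 \g{1,2}; 420 \g{2,2,2^2}; 330, 222 \g{-}\\
&$(2,2,3)$&113, 203, 310 \g{1}; 220, 400 \g{-}\\
&$(2,2,4)$&104, 112, 210 \g{1,2}; 202 \g{2,2,2^2}; 300 \g{-}\\
&$(2,2,5)$&111, 201 \g{1}\\
&$(2,2,6)$&103, 110 \g{1,2}\\
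&$(2,2,8)$&102 \g{1,2}\\
&$(2,2,10)$&101 \g{1,2}\\
&$(2,3,3)$&021 \g{1}; 030 \g{3}\\ \hline
$(2,4)$&$(1,2,2)$&133, 231, 311 \g{2}; 320 \g{2,2}; 222 \g{-}\\
&$(1,3,6)$&130, 122 \g{2}\\
&$(1,4,4)$&131 \g{2}; 122 \g{2,2,2^2}\\
&$(1,4,12)$&111 \g{2}\\
&$(1,6,6)$&120 \g{2,2}; 111 \g{2,6}\\
&$(2,2,2)$&310, 211 \g{2,2,2^2}; 220 \g{2^2,2^2,2^3}\\
&$(2,2,3)$&111 \g{2}; 201 \g{2,2}\\
&$(2,2,4)$&102, 110 \g{2,2,2^2}\\
&$(2,2,6)$&101 \g{2,2,2^2}\\
&$(2,3,3)$&011 \g{2,6}\\ \hline
$(2,5)$&$(1,1,2)$&320, 312 \g{1}; 222 \g{-}\\
&$(1,2,4)$&130, 210 \g{1}; 122 \g{1,2}; 202 \g{2}\\
&$(1,2,10)$&120 \g{1}\\
&$(1,3,6)$&120, 112 \g{1}\\
&$(1,4,8)$&110 \g{1}; 102 \g{1,2}\\ \hline
$(3,3)$&$(1,2,2)$&122, 220, 211 \g{3}\\
&$(1,3,6)$&111 \g{3}\\
&$(1,4,4)$&120 \g{3}; 111 \g{3,6}\\
&$(2,2,2)$&210 \g{3,6}; 111 \g{3,6,2{\cdot}6}\\
&$(2,2,3)$&110 \g{3}\\
&$(2,2,4)$&101 \g{3,6}\\ \hline
$(3,4)$&$(1,1,4)$&210 \g{1}\\
&$(1,2,3)$&120 \g{1}\\
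&$(1,2,8)$&110 \g{1}\\ \hline
$(3,5)$&$(1,2,5)$&110 \g{1}\\
&$(1,3,4)$&101 \g{1}\\ \hline
\end{longtable}}

\begin{classlist}\label{L3}
Type~I with $p=(2,m)$, $m\ge6$, and $l_1=2$.
\end{classlist}
{\small
\begin{longtable}{c|R{13.5cm}}
$l$&$(\alpha;m)$\\ \hline
221&(1,4,1;7) \g{1}; (1,2,1;8) \g{2}; (2,2,1;6) \g{2,2^2}; (1,1,1;10) \g{-}\\ \hline
220&(1,2,2;6) \g{2^2}; (1,1,2;8) \g{-}\\ \hline
211&(2,1,3;7), (8,1,2;7) \g{1}; (4,1,2;8), (2,1,2;10) \g{2};\\
&(1,2,2;6), (3,1,3;6), (1,1,3;10), (1,1,2;14) \g{-}\\ \hline
210&(12,1,3;7), (1,3,2;7), (4,1,3;9), (1,1,6;9) \g{1};\\
&(6,1,3;8), (1,2,2;10), (2,1,3;12), (1,1,4;12) \g{2}; (2,1,6;6) \g{2,2};\\
&(4,1,4;6), (2,2,2;6), (2,1,4;8) \g{2,2,2^2}; (3,1,3;10), (1,1,3;18) \g{-}\\ \hline
\end{longtable}}

\begin{classlist}\label{L4}
The remaining data of Type~I with $r=2$ and non-empty bracket.
\end{classlist}
{\small
\begin{longtable}{c|R{13.5cm}}
$l$&$(\alpha;p)$\\ \hline
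111&(1,2,18;2,7), (1,1,10;3,7) \g{1}; (1,2,10;2,8) \g{2}; (1,1,4;3,9) \g{3};\\
&(1,2,6;2,10) \g{4}; (1,1,2;5,5) \g{5}; (1,4,4;2,6), (1,2,2;4,4) \g{8}\\ \hline
110&(2,3,2;2,10) \g{2}; (2,4,2;2,6) \g{2,2,2^2}; (2,2,2;4,4) \g{4,2{\cdot}4};\\
&(1,6,4;2,7), (1,2,12;2,9), (1,20,2;3,7), (1,11,2;3,8), (1,1,12;3,8), (1,9,2;4,5), (1,1,10;4,5) \g{1};\\
&(1,3,6;2,8), (1,4,4;2,10), (1,2,8;2,12), (1,3,4;2,16), (1,2,6;2,18), (1,5,2;4,6), (1,1,6;4,6) \g{2};\\
&(1,8,2;3,9), (1,2,3;3,9), (1,5,2;3,12), (1,1,6;3,12) \g{3};\\
&(1,3,2;4,8), (1,1,4;4,8) \g{4}; (1,4,2;5,5) \g{5}; (1,2,2;6,6) \g{6}\\ \hline
\end{longtable}}

\begin{classlist}\label{L5}
Type~II with relation $T_1^aT_2^b+T_3T_4+Y_1^p$. Here and in the next list, $b$ is determined by $aq_1+bq_2=cq_3+dq_4$, and we take $a\le b$ if $\alpha_1=\alpha_2$.
\end{classlist}
{\small
\begin{longtable}{l|l||l|l}
$(\alpha;p)$&$a$&$(\alpha;p)$&$a$\\ \hline
(2,3,2,3;5)&1 \g{1}&(3,3,1,3;4)&1 \g{1}; 2 \g{-}\\
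(2,3,1,6;7)&1 \g{1}&(3,3,1,1;6)&1 \g{1}; 2, 3 \g{-}\\
(2,3,1,3;8)&2 \g{1}&(3,4,2,3;2)&1 \g{1}\\
(2,3,1,2;9)&1 \g{1}&(3,4,1,4;3)&3 \g{1}\\
(2,3,1,1;12)&2 \g{1}&(3,6,2,2;2)&1 \g{1,2}; 2 \g{-}\\
(2,4,2,4;3)&1 \g{1,2,2,2^2}&(3,6,1,2;3)&1, 2, 4 \g{1}; 3 \g{3}\\
(2,4,2,2;4)&1 \g{1,2}&(3,6,1,1;4)&1, 3, 5 \g{1}; 2, 4 \g{-}\\
(2,4,1,4;5)&1 \g{1,2}; 2 \g{1}&(3,7,1,21;2)&1 \g{1}\\
(2,4,1,2;6)&1 \g{1}; 2 \g{-}&(3,8,1,12;2)&1 \g{1}\\
(2,4,1,1;8)&1, 3 \g{1}; 2 \g{2}&(3,9,1,9;2)&1 \g{1,3}; 3 \g{1}; 2 \g{-}\\
(2,5,1,5;4)&2 \g{1}&(3,12,1,6;2)&1 \g{1,3}; 3 \g{1}; 2 \g{-}\\
(2,5,1,2;5)&1 \g{1}&(3,15,1,5;2)&1, 3 \g{1}; 2 \g{-}\\
(2,6,2,6;2)&1 \g{1,2}&(3,24,1,4;2)&1, 3 \g{1}; 2 \g{-}\\
(2,6,3,3;2)&1 \g{1,3}&(4,4,2,2;2)&1 \g{1,2}; 2 \g{4,2{\cdot}4}\\
(2,6,2,2;3)&1 \g{1,2,2,2^2}&(4,4,1,2;3)&1 \g{1,2}; 2 \g{1}; 3 \g{-}\\
(2,6,1,3;4)&1 \g{1}; 2 \g{2}&(4,4,1,1;4)&1, 3 \g{1}; 2 \g{2}; 4 \g{-}\\
(2,6,1,1;6)&1 \g{1}; 2, 3 \g{-}&(4,5,1,10;2)&2 \g{1}\\
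(2,7,1,14;3)&1 \g{1}&(4,6,1,6;2)&4 \g{1}; 2 \g{2}\\
(2,8,2,4;2)&1 \g{1,2}&(4,8,1,4;2)&1, 3 \g{1}; 4 \g{2}; 2 \g{4}\\
(2,8,1,8;3)&1 \g{1,2}; 2 \g{1}&(4,12,1,3;2)&1, 3, 5 \g{1}; 4 \g{2}; 2 \g{-}\\
(2,8,1,2;4)&1 \g{1}; 2 \g{2}&(4,12,1,1;3)&1, 2, 4, 5, 7 \g{1}; 3, 6 \g{-}\\
(2,9,1,6;3)&1 \g{1}&(5,5,1,5;2)&1 \g{1}; 3 \g{1,5}; 2 \g{-}\\
(2,10,1,5;3)&1, 2 \g{1}&(5,20,1,2;2)&1, 3, 5, 7 \g{1}; 2, 4, 6 \g{-}\\
(2,10,1,1;5)&1, 2, 3 \g{1}&(6,6,1,3;2)&1 \g{1,3}; 3 \g{1}; 4 \g{2,6}; 2 \g{-}\\
(2,12,2,3;2)&1 \g{1}&(6,6,1,1;3)&1, 2, 4, 5 \g{1}; 3 \g{3}; 6 \g{-}\\
(2,12,1,4;3)&1 \g{1,2}; 2 \g{1}&(6,12,1,2;2)&1, 3, 5, 7 \g{1}; 4, 8 \g{2}; 2, 6 \g{-}\\
(2,18,1,3;3)&1, 2 \g{1}&(8,8,1,2;2)&1, 3, 5 \g{1}; 4 \g{2}; 2 \g{4}; 6 \g{-}\\
(3,3,3,3;2)&1 \g{1,3,3,3^2}&&\\
(3,3,2,2;3)&1 \g{1}&&\\ \hline
\end{longtable}}

\begin{classlist}\label{L6}
Type~II with relation $T_1^aT_2^b+T_3^2T_4^d+Y_1^2$, where $d\le2$, not contained in List~\ref{L5}.
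\end{classlist}
{\small
\begin{longtable}{l|l||l|l}
$(\alpha;d)$&$a$&$(\alpha;d)$&$a$\\ \hline
(2,3,1,3;1)&4 \g{1}; 2 \g{-}&(3,6,12,1;1)&1, 2, 3 \g{1}\\
(2,3,2,3;1)&2 \g{1,2}&(4,4,1,1;1)&1, 3, 5 \g{1}; 4 \g{2}; 2, 6 \g{-}\\
(2,4,1,2;1)&1, 3 \g{1}; 4 \g{2}; 2 \g{-}&(4,4,2,1;1)&1, 3 \g{1,2}; 2, 4 \g{2,2,2^2}\\
(2,4,2,2;1)&1 \g{1,2}; 2 \g{2,2,2^2}&(4,4,4,1;1)&1, 3 \g{1,2,4}; 2 \g{2,2,2^2}\\
(2,4,4,2;1)&1 \g{1,2,4}&(4,4,8,1;1)&1, 2 \g{1,2}\\
(3,6,1,1;1)&1, 3, 5, 7 \g{1}; 2, 4, 6, 8 \g{-}&(2,2,2,2;2)&2 \g{2^2,2^3}; 1 \g{-}\\
(3,6,2,1;1)&1, 3, 5 \g{1,2}; 2, 4 \g{2}&(2,2,1,4;2)&1, 2 \g{2}\\
(3,6,3,1;1)&1, 3 \g{1}; 2, 4 \g{-}&(2,2,1,2;2)&2 \g{2^2}; 1, 3 \g{-}\\
(3,6,4,1;1)&1, 2, 3, 4 \g{1}&(2,2,1,1;2)&1, 2, 3, 4 \g{-}\\
(3,6,6,1;1)&1, 3 \g{1,2}; 2 \g{2}&&\\ \hline
\end{longtable}}

\begin{classlist}\label{L7}
The remaining data of Type~II with $r=1$.
\end{classlist}
{\small
\begin{longtable}{l|l||l|l}
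$(\alpha;p)$&$abcd$&$(\alpha;p)$&$abcd$\\ \hline
(1,1,1,1;2)&1533 \g{1}; 2433, 3333 \g{-}&(1,2,1,2;3)&1422 \g{1}; 2222 \g{-}\\
(1,2,2,2;2)&1433 \g{1,2}&(1,3,2,2;3)&1322 \g{1}\\
(1,3,3,3;2)&1333 \g{1,3}&(1,4,2,4;3)&1222 \g{1,2}\\
(1,3,2,6;2)&1333 \g{1}&(2,2,1,1;3)&1521, 2421 \g{1}; 3321 \g{-}\\
(1,2,1,1;2)&3432 \g{1}; 4232 \g{-}&(2,2,2,2;3)&2121 \g{1,2}\\
(1,2,1,2;2)&3232 \g{1,2}; 2432 \g{2}&(2,3,2,1;3)&2321 \g{1}\\
(1,2,1,4;2)&1532, 2332, 3132 \g{1}&(2,4,4,1;3)&1421 \g{1}\\
(1,4,2,4;2)&1432 \g{1,2}&(2,5,10,1;3)&2121 \g{1}\\
(1,4,2,8;2)&1332 \g{1}&(1,4,1,4;3)&2121, 1521 \g{1}\\
(1,6,3,3;2)&1432 \g{1}&(1,6,1,2;3)&2321 \g{1}\\
(1,6,3,4;2)&1332 \g{1}&(1,12,2,4;3)&1321 \g{1}\\
(2,2,1,1;2)&3531 \g{1}; 4431 \g{2}&(1,1,1,1;4)&1322, 2222 \g{-}\\
(2,2,2,2;2)&1331 \g{1,2}&(1,2,2,2;4)&1222 \g{2,2^2}\\
(1,3,1,3;2)&3131 \g{1}; 2431 \g{-}&(2,2,2,1;4)&1321 \g{1,2}\\
(1,5,2,10;2)&1331 \g{1}&(2,3,6,1;4)&2121 \g{1,2}\\
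(1,6,2,6;2)&1431 \g{1,2}&(1,2,1,2;5)&2121, 1321 \g{1}\\
(1,15,3,5;2)&1331 \g{1}&(1,1,1,2;6)&1222 \g{-}\\
(2,4,2,1;2)&3431 \g{1}; 4231 \g{2}&(2,2,4,1;6)&2121 \g{1,2}\\
(3,3,3,1;2)&1531 \g{1}; 2431 \g{-}&&\\ \hline
\end{longtable}}

\begin{classlist}\label{L8}
The data with at least two relations and non-empty bracket. The last item has three relations, and all others have two.
\end{classlist}
{\small
\begin{longtable}{c|c|R{11cm}}
Type&$p$&$(\alpha;l)$\\ \hline
I&$(2,2,2)$&(1,2,2;111) \g{2^2}; (2,2,2;110) \g{2^2,2^2,2^3}\\
&$(2,2,3)$&(1,2,2;110) \g{2}\\
&$(2,2,4)$&(1,1,2;110) \g{2^2}\\ \hline
II&$(2,2)$&(2,2,2,2;1111) \g{4,2{\cdot}4}; (2,2,1,2;1211) \g{2}; (2,2,1,1;2211) \g{2^2}\\
&$(2,3)$&(1,5,1,5;1111), (1,4,1,2;1211), (1,3,1,1;1311) \g{1}\\
&$(2,4)$&(1,3,1,3;1111), (1,2,1,1;1211) \g{2}\\
&$(3,3)$&(1,2,1,2;1111) \g{3}\\
&$(2,2,2)$&(1,1,1,1;1111) \g{2^2}\\ \hline
\end{longtable}}

\begin{proof}[Proof of Classification~\ref{main}]
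By Theorem~\ref{param} and Propositions~\ref{typeI} and~\ref{typeII}, the families are in bijection with the bracket entries of the listed data. Counting them gives
\[
\begin{array}{c|cccccccccccc|c}
\text{List}&1&2&2^2&2^3&2{\cdot}4&2{\cdot}6&3&3^2&4&5&6&8&\text{sum}\\ \hline
\text{\ref{L1}}&&19&21&4&2&&&&7&&&&53\\
\text{\ref{L2}}&60&50&10&1&&1&12&&1&1&6&&142\\
\text{\ref{L3}}&7&16&5&&&&&&&&&&28\\
\text{\ref{L4}}&9&11&1&&1&&5&&4&2&1&2&36\\
\text{\ref{L5}}&94&24&2&&1&&8&1&3&1&1&&135\\
\text{\ref{L6}}&33&29&6&1&&&&&3&&&&72\\
\text{\ref{L7}}&39&14&1&&&&1&&&&&&55\\ \hline
\text{sum}&242&163&46&6&4&1&26&1&18&4&8&2&521\\ \hline
\text{\ref{L8}}&3&4&6&1&1&&1&&1&&&&17
\end{array}
\]
By Proposition~\ref{iso}, distinct families have no isomorphic members, and a family with $s$ monomials has dimension $s-3$. So the first seven lists give $521$ sporadic varieties. List~\ref{L8} gives sixteen one-dimensional families and one two-dimensional family, the latter with $\Gamma=(\ZZ/2\ZZ)^2$. Together, these are $538$ families.
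\end{proof}

\end{document}
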